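\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ud}{\underline{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}
\title{Higher order cosmetic crossings and $L^2$-signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction, valid for all knots, to cosmetic crossing changes of order $n\geq 2$: the crossing circle must lie in a normal subgroup of the knot group that is generated by $n$-th powers of its own elements. The main tool is a monotonicity property of Cheeger--Gromov invariants under $-1/n$ surgery. As an application we prove the generalized nugatory crossing conjecture, in all orders $n\geq2$, for knots that bound a free Seifert surface with nonsingular Seifert matrix. A metabelian refinement applies to singular Seifert matrices. We also show that twisting with a fixed sign and order $n\geq 2$ defines a partial order on a class of knots containing all fibered knots. The conjecture in order one is not settled here.
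\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic unsolved problem about knots is to decide when twisting some strands of a knot gives back the same knot. A \emph{twisting circle} for an oriented knot $K\subset S^3$ is an unknot $c$ that is disjoint from $K$ and has linking number zero with it. For $n\geq1$, performing $-1/n$ or $+1/n$ surgery on $c$ inserts $n$ right-handed or left-handed full twists in $K$. We call this a \emph{positive} or \emph{negative twist of order $n$}. If $c$ bounds a disc that meets $K$ in two points, then $c$ is a \emph{crossing circle} and the twist is a \emph{crossing change of order $n$}. Such a change is \emph{nugatory} if $c$ bounds a disc disjoint from $K$. It is \emph{cosmetic} if it is not nugatory and yet produces a knot isotopic to $K$ as an oriented knot. Lin's nugatory crossing conjecture \cite[Problem 1.58]{kirby} says that there are no cosmetic crossing changes of order one, and the generalized conjecture says that there are none of any order.

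Lin's conjecture holds for the unknot \cite{gabai,st}, for 2-bridge knots \cite{torisu} and for fibered knots \cite{kalfagianni}. Balm, Friedl, Kalfagianni and Powell \cite{bfkp} found obstructions in the Seifert matrices of genus one knots, and Ito \cite{ito} then settled genus one knots with non-trivial Alexander polynomial. Khovanov homology settles band sums of split links \cite{wang} and gives an asymptotic form of the generalized conjecture \cite{klmwz}. Following work of Lidman and Moore \cite{lm} and of Boninger \cite{boninger}, Lee \cite{lee} recently proved both conjectures for knots whose double branched cover is an L-space. Lee also showed, for every knot, that the arc of a cosmetic crossing change lifts to a null-homologous curve in the double branched cover.

Here we treat twists of order at least two, with any number of strands, and we replace the homological obstruction by one that sees much more of the knot group. We write $G^{(1)}$ and $G^{(2)}$ for the first two derived subgroups of a group $G$.

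\begin{theorem}\label{general}
Let $K$ be an oriented knot with group $G$. Suppose that a twist of order $n\geq2$ along a twisting circle $c$ yields a knot isotopic to $K$. Then $c$ lies in a normal subgroup $R$ of $G$ with the following properties.
\begin{enumerate}
\item $R$ is generated by the $n$-th powers of its elements. In particular, $H_1(R;\FF_p)=0$ for each prime $p$ dividing $n$.
\item $R$ lies in $G^{(2)}$, and in the kernel of every homomorphism from $G^{(1)}$ to a finite nilpotent group.
\end{enumerate}
\end{theorem}

For many knots the only such subgroup is the trivial one. Recall that a Seifert surface $S$ is \emph{free} if its exterior is a handlebody. Let $\cA=G^{(1)}/G^{(2)}$ be the Alexander module. In Section \ref{sec:free} we associate to a free surface a determinant $\tau(S)$ in the group ring $\ZZ[\cA]$, whose augmentation is, up to sign, the determinant of a Seifert matrix.

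\begin{theorem}\label{free}
Let $K$ bound a free Seifert surface $S$ with Seifert matrix $V$, and let $n\geq 2$. Then $K$ admits no cosmetic crossing change of order $n$ if either
\begin{enumerate}
\item $\det V\neq0$, or
\item $\tau(S)$ is non-zero modulo some prime dividing $n$.
\end{enumerate}
\end{theorem}

Only one such surface is needed. It need not be unique, and it may meet the crossing circle. Since Seifert's algorithm produces free surfaces, part (1) can be checked on a diagram.

\begin{corollary}\label{diagram}
Suppose that Seifert's algorithm, applied to some diagram of $K$, gives a surface of genus $g$, and that the Alexander polynomial $\Delta_K$ has span $2g$. Then $K$ admits no cosmetic crossing change of order at least two.
\end{corollary}

Part (2) applies to knots whose genus is not detected by $\Delta_K$, such as the pretzel knot $P(-3,9,11,13,15)$; see Section \ref{sec:examples}.

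The method also shows that a knot cannot be recovered by a \emph{sequence} of twists of one sign, except in a trivial way. Write $K\leq_nK'$ if $K'$ is obtained from $K$ by a finite, possibly empty, sequence of positive twists whose orders are multiples of $n$. No condition is placed on the intermediate knots.

\begin{theorem}\label{order}
Let $n\geq2$ and let $p$ be a prime dividing $n$. Then $\leq_n$ is a partial order on the set of oriented knots that bound a free Seifert surface with $\det V\not\equiv0 \pmod p$. In particular, it is a partial order on fibered knots.
\end{theorem}

This fails for $n=1$, and it fails if one assumes only $\det V\neq0$. We stress that Lin's original conjecture is not proved here for any new class of knots. In order one we obtain only a strengthening of Lee's obstruction (Corollary \ref{orderone}).

The main new step is Proposition \ref{prop:rho}: the $\rho$-invariant of Cheeger and Gromov increases \emph{strictly} under $-1/n$ surgery on a null-homologous knot whose image in the coefficient group is non-trivial and has order dividing $n$. Weak monotonicity, for knots with trivial image, is familiar from concordance theory; see \cite[Lemma 6.4]{davis}. The effect of torsion on $\rho$-invariants was exploited by Chang and Weinberger \cite{cw}, and quotients by $n$-th powers were used to study twisting moves by D\k{a}bkowski and Przytycki \cite{dp}. The summation of correction terms in Section \ref{sec:nilpotent} is an equivariant version of Lee's argument.

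Section \ref{sec:rho} proves the inequality for $\rho$-invariants, and Section \ref{sec:cycles} applies it along a transfinite series of subgroups. Section \ref{sec:nilpotent} completes the proof of Theorem \ref{general}. Theorems \ref{free} and \ref{order} are proved in Section \ref{sec:free}, and Section \ref{sec:examples} contains examples.

All manifolds are smooth and oriented, and $M_K$ is the exterior of $K$. A twist changes neither the meridian nor the longitude of $K$. Thus, if it yields an isotopic knot $K'$, there is an orientation-preserving diffeomorphism $M_{K'}\to M_K$ that is the identity on the boundary. By taking mirror images we may always assume that a given twist is positive.

\section{Surgery and $\rho$-invariants}\label{sec:rho}

In this section we compare the $\rho$-invariants of a 3-manifold before and after surgery. To a closed 3-manifold $Y$ and a homomorphism $\theta$ from $\pi_1(Y)$ to a countable group $\Gamma$, Cheeger and Gromov \cite{cg} assign a real number $\rho(Y,\theta)$. We use the following standard properties; see \cite{cw} and \cite[Section 5]{cot}.
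\begin{enumerate}
\item[(a)] The number $\rho(Y,\theta)$ depends only on the oriented manifold $Y$ and on $\ker\theta$. It is additive under disjoint union and changes sign with the orientation.
\item[(b)] If $Y=\partial W$ and $\theta$ extends over $W$, then $\rho(Y,\theta)=\sigma_\Gamma(W)-\sigma(W)$, where $\sigma_\Gamma$ is the $L^2$-signature. For finite $\Gamma$, $\sigma_\Gamma(W)$ is the signature of the $\Gamma$-cover divided by $|\Gamma|$.
\item[(c)] The number $|\sigma_\Gamma(W)|$ is at most the von Neumann dimension of the image of $H_2(W;\cN\Gamma)\to H_2(W,\partial W;\cN\Gamma)$, where $\cN\Gamma$ is the group von Neumann algebra.
\end{enumerate}

Let $c$ be a null-homologous knot in a closed connected 3-manifold $Y$, with meridian $\mu$ and Seifert longitude $\lambda$. Let $Y'$ be the result of $-1/n$ surgery on $c$, where $n\geq1$. If $\theta(c)^n=1$, then the restriction of $\theta$ to the exterior of $c$ kills $\mu\lambda^{-n}$. It therefore defines a homomorphism $\theta'\colon\pi_1(Y')\to\Gamma$.

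\begin{prop}\label{prop:rho}
If $\theta(c)$ has finite order $k$ dividing $n$, then
\[
\rho(Y',\theta')-\rho(Y,\theta)\ \geq\ \frac{n(k^2-1)}{3k^2}.
\]
\end{prop}

\begin{proof}
By a slam dunk, $Y'$ is obtained from $Y$ by $0$-surgery on $c$ together with $n$-surgery on a meridian of $c$. Let $L$ be the lens space given by $n$-surgery on the unknot. We obtain a cobordism $W$ from $Y\sqcup L$ to $Y'$ with one 1-handle, joining $Y$ to $L$, and one 2-handle. The attaching circle of the 2-handle represents $cg$, where $g$ generates $\pi_1(L)=\ZZ/n$. It has rational self-linking number $-1/n$ in $Y\# L$, so $\sigma(W)=-1$. Sending $g$ to $\theta(c)^{-1}$ extends $\theta$ over $W$, and this extension restricts to $\theta'$ on $Y'$.

The cellular chain complex of $(W,Y\sqcup L)$ with coefficients in $\cN\Gamma$ is $\cN\Gamma\to\cN\Gamma$, in degrees two and one. Up to a unit the map is multiplication by $1-\theta(c)$, so its kernel has dimension $1/k$. The map in (c) factors through this kernel. Hence
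\begin{equation}\label{eq:sig}
\sigma_\Gamma(W)\geq-1/k .
\end{equation}

Next we compute $\rho(L)$ for the surjection $\pi_1(L)\to\ZZ/k$. The lens space $L$ bounds the disc bundle over $S^2$ of Euler number $n$. The $k$-fold cover of $L$ extends to the cover of this bundle branched along the zero section, which is the disc bundle of Euler number $n/k$. Both bundles have signature $1$. For a $k$-fold cyclic cover of a closed 4-manifold $X$ branched along a surface $F$, the signature is $k\sigma(X)-\frac{k^2-1}{3k}F\cdot F$ \cite{hirzebruch}. Together with (b) this gives
\begin{equation}\label{eq:lens}
\rho(L)=\frac1k-1+\frac{n(k^2-1)}{3k^2};
\end{equation}
compare \cite[Lemma 3.1]{casson-gordon}, where the opposite sign convention is used. Finally, (a) and (b) give
\[
\rho(Y',\theta')-\rho(Y,\theta)=\rho(L)+\sigma_\Gamma(W)-\sigma(W),
\]
and the result follows from \eqref{eq:sig} and \eqref{eq:lens}.
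\end{proof}

\section{Obstructing cycles of twists}\label{sec:cycles}

In this section we apply Proposition \ref{prop:rho} to a sequence of surgeries that returns to its starting point. Fix $n\geq2$. For a group $H$, let $H^n$ be the subgroup generated by the $n$-th powers of elements of $H$. Define a series indexed by the ordinals by $H_0=H$ and $H_{\alpha+1}=(H_\alpha)^n$, taking intersections at limit ordinals. The series stabilizes at a characteristic subgroup $R_n(H)$, which is the largest subgroup $R$ of $H$ satisfying $R=R^n$. Such a subgroup has $H_1(R;\FF_p)=0$ for every prime $p$ dividing $n$. In particular, $R_n(H)$ is trivial when $H$ is free.

Let $M'$ be obtained from a compact connected 3-manifold $M$ by $-1/m$ surgery on a null-homologous knot $c$, and let $E$ be the exterior of $c$. Then $\pi_1(M)$ and $\pi_1(M')$ are the quotients of $\pi_1(E)$ by the normal closures of $\mu$ and $\mu\lambda^{-m}$.

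\begin{define}
Normal subgroups $N\subset\pi_1(M)$ and $N'\subset\pi_1(M')$ are \emph{matched} if they have the same preimage in $\pi_1(E)$, and this preimage contains $\lambda$.
\end{define}

\begin{lemma}\label{lem:matched}
If $N$ and $N'$ are matched and $n$ divides $m$, then $N^n$ and $(N')^n$ have the same preimage in $\pi_1(E)$.
\end{lemma}

\begin{proof}
Let $\widetilde N$ be the common preimage of $N$ and $N'$. The preimage of $N^n$ is normally generated by $\widetilde N^n$ and $\mu$. That of $(N')^n$ is normally generated by $\widetilde N^n$ and $\mu\lambda^{-m}$. These agree because $\lambda^m\in\widetilde N^n$.
\end{proof}

\begin{theorem}\label{thm:cycle}
Let $M_0,\dots,M_r$ be compact connected 3-manifolds whose boundary is empty or a torus. Suppose that $M_{i+1}$ is obtained from $M_i$ by $-1/m_i$ surgery on a null-homologous knot $c_i$, where $m_i$ is a positive multiple of $n$. Let $\varphi\colon M_r\to M_0$ be an orientation-preserving diffeomorphism that is the identity on the boundary. Let $N_i\subset\pi_1(M_i)$ be normal subgroups such that $N_i$ and $N_{i+1}$ are matched and $\varphi_*(N_r)=N_0$.

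Then $R_n(N_i)$ and $R_n(N_{i+1})$ are matched. In particular, $c_i\in R_n(N_i)$.
\end{theorem}

\begin{proof}
We show by transfinite induction that $(N_i)_\alpha$ and $(N_{i+1})_\alpha$ are matched for all $i$. This is given for $\alpha=0$, and it passes to intersections. Assume it for $\alpha$, and put $P_i=(N_i)_{\alpha+1}$. By Lemma \ref{lem:matched}, the exteriors of the $c_i$ identify all the groups $\pi_1(M_i)/P_i$ with a single group $\Gamma$. Since $c_i\in(N_i)_\alpha$, the order $k_i$ of $c_i$ in $\Gamma$ divides $n$. We must show that every $k_i$ equals $1$.

If the $M_i$ are closed, let $Y_i=M_i$, and let $\theta_i\colon\pi_1(Y_i)\to\Gamma$ be the quotient map. Otherwise let $Y_i=M_i\cup_\partial-M_0$, and let $\theta_i$ be the quotient of $\pi_1(Y_i)$ by the normal closure of the image of $P_i$. The identifications with $\Gamma$ respect the maps from the boundary torus. So the target of each $\theta_i$ is the pushout of
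\[
\Gamma\longleftarrow\pi_1(\partial M_0)\longrightarrow\pi_1(M_0).
\]
This pushout retracts onto $\Gamma$, and hence $\theta_i(c_i)$ still has order $k_i$.

In both cases $\theta_{i+1}$ is obtained from $\theta_i$ as in Section \ref{sec:rho}. Moreover $\varphi_*(P_r)=P_0$. Thus $\varphi$, extended by the identity if there is boundary, is a diffeomorphism $Y_r\to Y_0$ taking $\ker\theta_r$ to $\ker\theta_0$. By property (a) and Proposition \ref{prop:rho},
\[
0=\rho(Y_r,\theta_r)-\rho(Y_0,\theta_0)\geq\sum_{i=0}^{r-1}\frac{m_i(k_i^2-1)}{3k_i^2}.
\]
Therefore $k_i=1$ for all $i$.
\end{proof}

Taking $N_i$ to be the whole group gives the following statement about knots.

\begin{corollary}\label{cor:cycle}
Let $K_0,\dots,K_r$ be knots with groups $G_i$, such that $K_r$ is isotopic to $K_0$. Suppose that $K_{i+1}$ is obtained from $K_i$ by a positive twist along $c_i$ whose order is a multiple of $n$. Then $c_i\in R_n(G_i)$, and the groups $G_i/R_n(G_i)$ are isomorphic by isomorphisms preserving the meridian and the longitude. \qed
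\end{corollary}

An ordinary crossing change becomes a surgery of order two in the double branched cover, so the theorem also says something about order one.

\begin{corollary}\label{orderone}
Suppose that a crossing change of order one takes $K$ to an isotopic knot. Let $\Pi$ be the fundamental group of the double branched cover of $K$. Then the lift of the crossing arc lies in $R_2(\Pi^{(1)})$.
\end{corollary}

\begin{proof}
By \cite[Section 1.3]{lee} the lift is null-homologous, and the crossing change corresponds to $\pm1/2$ surgery on it. The commutator subgroups before and after such a surgery are matched. Now apply Theorem \ref{thm:cycle}, reversing the orientation if necessary.
\end{proof}

\section{Further obstructions: nilpotent covers}\label{sec:nilpotent}

The subgroup $R_n(G)$ can be large. For instance, it is usually not small when the leading coefficient of $\Delta_K$ is divisible by $n$. In this section we find a deeper subgroup to which Theorem \ref{thm:cycle} can be applied.

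Throughout the section, a positive twist of order $n\geq2$ along $c$ takes $K$ to an isotopic knot $K'$, and $\varphi\colon M_{K'}\to M_K$ is the resulting diffeomorphism. Let $t\in G$ be a meridian of $K$, let $\Lambda=\ZZ[t^{\pm1}]$, and let $\Sigma_m$ and $\Sigma_m'$ be the $m$-fold cyclic branched covers of $K$ and $K'$.

\begin{lemma}\label{lem:linking}
For every $m\geq1$, the lifts of $c$ to $\Sigma_m$ are rationally null-homologous. With the framings lifted from the zero framing of $c$, all their rational linking and self-linking numbers vanish.
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $n$. By Corollary \ref{cor:cycle} we have $c\in R_n(G)$. The group $R_n(G)$ lies in $G^{(1)}$, and its image in $\cA$ is $p$-divisible. So the class of $c$ lies in $\bigcap_k p^k\cA$. By Krull's intersection theorem it is annihilated by some $\delta\in1+p\Lambda$. Note that $\delta$ vanishes at no root of unity, because $1/p$ is not an algebraic integer.

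Let $H$ be the first homology of the infinite cyclic cover of the exterior of $K\cup c$ defined by the linking number with $K$. Let $\mu,\lambda\in H$ be the meridian and longitude of a lift of $c$. The infinite cyclic cover of $M_K$ has $H_2=0$, so $\Lambda\mu$ is free of rank one and $H/\Lambda\mu=\cA$. Hence $\delta\lambda=\varepsilon\mu$ for some $\varepsilon\in\Lambda$. Projecting to the exterior of $K\cup c$, where $\lambda$ is null-homologous, shows that $\varepsilon(1)=0$.

The Alexander module of $K'$ is $H/\Lambda(\mu-n\lambda)$, and $\delta(\mu-n\lambda)=(\delta-n\varepsilon)\mu$. Over $\QQ[t^{\pm1}]$ the module $H$ has rank one. The order of its quotient by a non-torsion element is the order of its torsion submodule times the image of that element in the free part. Thus $\Delta_{K'}/\Delta_K$ equals $(\delta-n\varepsilon)/\delta$ up to a unit, and so
\[
\delta-n\varepsilon=q\,t^s\delta\qquad\text{for some } q\in\QQ,\ s\in\ZZ .
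\]
Setting $t=1$ gives $q=1$. Reducing modulo $p$ then gives $s=0$. Hence $\varepsilon=0$ and $\delta\lambda=0$.

Finally, $\delta$ acts invertibly on the rational homology of the $m$-fold cyclic cover. So the longitude of each lift of $c$ is rationally null-homologous in the complement in $\Sigma_m$ of all the lifts.
\end{proof}

We will use the twisted correction terms $\ud(Y,\ft)\in\QQ$ of Behrens and Golla. They are invariants of a closed oriented 3-manifold with a torsion spin$^c$ structure.

\begin{theorem}[{\cite[Theorem 4.1]{bg}}]\label{thm:bg}
Let $(W,\fs)$ be a negative semidefinite spin$^c$ cobordism between torsion spin$^c$ 3-manifolds $(Y,\ft)$ and $(Y',\ft')$, such that $H_1(Y;\QQ)\to H_1(W;\QQ)$ is injective. Then
\[
c_1(\fs)^2+b_2^-(W)\leq4\ud(Y',\ft')-4\ud(Y,\ft)+2b_1(Y')-2b_1(Y).
\]
\end{theorem}

Fix a prime $\ell$. Define $\gamma_1=G^{(1)}$ and $\gamma_{j+1}=[G^{(1)},\gamma_j]\,\gamma_j^{\,\ell}$, and define $\gamma_j'$ in the same way for $K'$. Since $\Delta_K(1)=\pm1$, the group $\cA/\ell\cA$ is finite. Hence each $G^{(1)}/\gamma_j$ is a finite $\ell$-group.

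\begin{prop}\label{prop:nilpotent}
For every $j\geq 1$, the subgroups $\gamma_j$ and $\gamma_j'$ are matched.
\end{prop}

\begin{proof}
If $c\in\gamma_j$, then the exterior of $c$ exhibits $G^{(1)}/\gamma_j$ as a quotient of the corresponding group for $K'$. The two groups have the same finite order, so $\gamma_j$ and $\gamma_j'$ are matched. Clearly $c\in\gamma_1$. It therefore suffices to assume that $c\in\gamma_j$ and to prove that $c\in\gamma_{j+1}$.

\smallskip
\emph{Step 1: a negative semidefinite cobordism.}
Choose $m$ so that $t^m$ acts trivially on $G^{(1)}/\gamma_{j+1}$. Killing $t^m$ defines a surjection $\pi_1(\Sigma_m)\to G^{(1)}/\gamma_{j+1}$. Let $Q=G^{(1)}/\gamma_j$, and let $Y\to\Sigma_m$ be the resulting $Q$-cover. Let $W_0$ be the cobordism from $\Sigma_m$ to $\Sigma_m'$ given by attaching $(-1)$-framed 2-handles along $n$ parallel copies of each lift of $c$. By Lemma \ref{lem:linking}, its rational linking matrix is $-I$, of size $nm$.

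Since $c\in\gamma_j$, the cover extends to a $Q$-cover $W\to W_0$. This is a cobordism from $Y$ to a manifold $Y'$, and it has $b=nm|Q|$ 2-handles. Since $\gamma_j$ and $\gamma_j'$ are matched, $Y'\to\Sigma_m'$ is the cover defined by $\gamma_j'$. Thus $\varphi$ lifts to an orientation-preserving diffeomorphism $Y'\to Y$ that conjugates one deck group to the other. In particular, the two $Q$-covers have the same $\rho$-invariant. By property (b),
\[
\sigma(W)=|Q|\,\sigma(W_0)=-b .
\]

The intersection form of $W$ is defined on the image of $H_2(W;\QQ)$ in $H_2(W,Y;\QQ)=\QQ^b$. Hence this image is all of $\QQ^b$, and so the attaching circles are torsion in $H_1(Y)$. Moreover, in the basis of cores the form has matrix $-A$ with $A$ positive definite. The matrix $A$ commutes with $Q$. The sum of an orbit of cores is the transfer of a core in $W_0$, so
\begin{equation}\label{eq:A}
Av=v\quad\text{for every $Q$-invariant vector } v\in\QQ^b .
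\end{equation}

\smallskip
\emph{Step 2: invariant spin$^c$ structures.}
Let $\cS$ and $\cS'$ be the sets of torsion spin$^c$ structures on $Y$ and $Y'$ that are fixed by $Q$. They are finite. They are non-empty, as one sees by pulling back a spin structure. The lift of $\varphi$ identifies them, preserving $\ud$.

Let $\ft\in\cS$. For any extension $\fs$ of $\ft$ to $W$, the class $c_1(\fs)$ vanishes on $H_2(Y;\QQ)$, so its values on the cores form a vector $v\in\QQ^b$. The extensions form an orbit of $H^2(W,Y)=\ZZ^b$, and $u\in\ZZ^b$ changes $v$ by $2u$. Hence there is a unique extension $\fs(\ft)$ whose vector $v(\ft)$ lies in $(-1,1]^b$. By uniqueness, both are $Q$-invariant. By \eqref{eq:A},
\[
c_1(\fs(\ft))^2=-v(\ft)^TA^{-1}v(\ft)=-|v(\ft)|^2 .
\]
Let $\ft'$ be the restriction of $\fs(\ft)$ to $Y'$. The image of $H_2(Y';\QQ)$ lies in the radical of the intersection form, and this radical is the image of $H_2(Y;\QQ)$. So $\ft'$ is torsion, and $\ft'\in\cS'$.

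We claim that $\ft\mapsto\ft'$ is injective. If $\ft_1'=\ft_2'$, then $\fs(\ft_1)$ and $\fs(\ft_2)$ differ by the image of a class $u\in H^2(W,Y')\cong H_2(W,Y)=\ZZ^b$. Thus $v(\ft_1)-v(\ft_2)=-2Au$. The left side is invariant, so $u$ is invariant, and $Au=u$ by \eqref{eq:A}. Two vectors in $(-1,1]^b$ that differ by an element of $2\ZZ^b$ are equal. Hence $u=0$ and $\ft_1=\ft_2$.

It follows that $\ft\mapsto\ft'$ is a bijection $\cS\to\cS'$. Theorem \ref{thm:bg} gives
\[
0\leq b-|v(\ft)|^2\leq4\ud(Y',\ft')-4\ud(Y,\ft).
\]
The right side sums to zero over $\cS$. Therefore $v(\ft)=(1,\dots,1)$ for every $\ft\in\cS$.

\smallskip
\emph{Step 3: central characters.}
Let $\psi\colon\gamma_j/\gamma_{j+1}\to\QQ/\ZZ$ be a character, regarded as a class in $H^1(Y;\QQ/\ZZ)$. It is $Q$-invariant, because $\gamma_j/\gamma_{j+1}$ is central in $G^{(1)}/\gamma_{j+1}$. Let $\beta$ be the Bockstein homomorphism and let $\ft\in\cS$. Then $\ft+\beta\psi\in\cS$.

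By Step 2, the extensions $\fs(\ft+\beta\psi)$ and $\fs(\ft)$ have the same rational Chern class. Their difference is therefore torsion, and so equals $\beta\chi$ for some $\chi\in H^1(W;\QQ/\ZZ)$. Then $\psi-\chi|_Y$ lifts to $H^1(Y;\QQ)$, so it vanishes on torsion classes. A lift of $c$ is torsion in $Y$ and null-homologous in $W$. Hence $\psi(c)=0$. Since $\psi$ was arbitrary, $c\in\gamma_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $N$ be the intersection of the groups $\gamma_j$ over all $j$ and all primes $\ell$, and define $N'$ likewise for $K'$. These are matched by Proposition \ref{prop:nilpotent}, and $\varphi_*(N')=N$. By Theorem \ref{thm:cycle}, $c$ lies in $R=R_n(N)$, which satisfies (1).

Every homomorphism from $G^{(1)}$ to a finite nilpotent group kills $N$. It remains to see that $N\subset G^{(2)}$. The image in $\cA$ of an element of $N$ lies in $\bigcap_k\ell^k\cA$ for every $\ell$. By Krull's theorem, its annihilator meets $1+\ell\Lambda$ for every $\ell$. Each maximal ideal of $\Lambda$ contains a prime number, so the annihilator is all of $\Lambda$.
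\end{proof}

\section{Free Seifert surfaces}\label{sec:free}

In this section we show that the subgroup $R$ of Theorem \ref{general} is trivial under the hypotheses of Theorem \ref{free}. First we explain why this suffices. The use of Gabai's theorem below follows \cite{st} and \cite[Section 2]{bfkp}.

\begin{lemma}\label{lem:nugatory}
Suppose that a crossing change of any order along $c$ takes $K$ to an isotopic knot. If $c$ is null-homotopic in $M_K$, then the change is nugatory.
\end{lemma}

\begin{proof}
If the exterior of $K\cup c$ is reducible, then $c$ lies in a ball disjoint from $K$ and we are done. Otherwise, let $F$ be a Seifert surface of least genus among those disjoint from $c$. By \cite[Corollary 2.4]{gabai}, $F$ remains of minimal genus in all but at most one Dehn filling along $c$. The two knots have the same genus, so $F$ is a minimal genus surface for $K$. Hence the exterior $X$ of $F$ is $\pi_1$-injective in $M_K$.

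The crossing disc meets $F$ in one arc and possibly some circles. The boundary of a thin neighborhood of that arc in the disc is isotopic to $c$ in $M_K$, and we may take it to be a simple closed curve on $\partial X$. This curve is null-homotopic in $X$, so it bounds a disc by Dehn's lemma.
\end{proof}

Now let $S$ be a free Seifert surface of genus $g$, with exterior $X$. Let $S_\pm\subset\partial X$ be its two push-offs. The groups $\pi_1(S)$ and $\pi=\pi_1(X)$ are free of rank $2g$. After choosing bases, the maps $\pi_1(S_\pm)\to\pi$ have square Fox Jacobians $J_\pm$ over $\ZZ[\pi]$. For any coefficients, the homology of $(X,S_\pm)$ is that of the two-term complex $C_2\to C_1$ with matrix $J_\pm$.

\begin{define}
We let $\tau(S)\in\ZZ[\cA]$ be the determinant of the image of $J_+$ under the map induced by $\pi\to G^{(1)}\to\cA$.
\end{define}

Changing the bases multiplies $\tau(S)$ by a unit. The augmentation of $\tau(S)$ is $\pm\det V$. Since $\cA$ is torsion-free \cite{crowell}, the ring $\FF_p[\cA]$ is a domain. If $\tau(S)\neq0$ in $\FF_p[\cA]$, then $(X,S_+)$ is acyclic over the field of fractions. By Poincar\'e duality so is $(X,S_-)$, and thus $\det J_-\neq0$ in $\FF_p[\cA]$ as well.

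Under either hypothesis of Theorem \ref{free}, the chain rule shows that the images of $\pi_1(S_\pm)$ in $\pi$ have rank $2g$. Free groups of finite rank are Hopfian, so both maps are injective. Therefore $G$ acts on a Bass--Serre tree $T$, with vertex groups conjugate to $\pi$ and edge groups conjugate to $\pi_1(S)$.

\begin{lemma}\label{lem:nonsingular}
If the prime $\ell$ does not divide $\det V$, then $\bigcap_j\gamma_j$ is a free group.
\end{lemma}

\begin{proof}
Both inclusions $S_\pm\to X$ are $\FF_\ell$-homology equivalences. Hence so is the inclusion of a lift of $S$ into the infinite cyclic cover of $M_K$. By Stallings' theorem \cite{stallings}, $\pi_1(S)\to G^{(1)}$ induces isomorphisms on all quotients of the mod $\ell$ lower central series. Free groups are residually finite $\ell$-groups, so $\bigcap_j\gamma_j$ meets $\pi_1(S)$ trivially. This normal subgroup thus acts on $T$ with trivial edge groups and free vertex groups, and so it is free.
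\end{proof}

\begin{lemma}\label{lem:singular}
If $\tau(S)\neq0$ in $\FF_p[\cA]$, then $G^{(2)}$ has no non-trivial subgroup $R$ with $H_1(R;\FF_p)=0$.
\end{lemma}

\begin{proof}
Put $D_0=G^{(2)}$ and $D_{\alpha+1}=[D_\alpha,D_\alpha]D_\alpha^{\,p}$, taking intersections at limit ordinals. The stable term $D$ is normal in $G$, satisfies $H_1(D;\FF_p)=0$, and contains every such $R$. We show that $D$ is trivial.

We first check, following Strebel \cite{strebel}, that $J_\pm$ are injective over $\FF_p[G/D_\alpha]$ for all $\alpha$. For $\alpha=0$ this ring is a free $\FF_p[\cA]$-module and the determinants are non-zero. At a limit ordinal, the finite support of a non-zero vector injects into an earlier quotient. For the successor step, let $I$ be the kernel of $\FF_p[G/D_{\alpha+1}]\to\FF_p[G/D_\alpha]$. Since $D_\alpha/D_{\alpha+1}$ is an elementary abelian $p$-group, we have $\bigcap_kI^k=0$. Each $I^k/I^{k+1}$ is a free $\FF_p[G/D_\alpha]$-module. So $J_\pm$ are injective on each graded piece, and hence injective.

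Now consider the cover of $M_K$ with group $D$, and use $\FF_p$ coefficients. It covers the infinite cyclic cover, so the preimages of $X$ and $S$ are divided into layers $X_k$ and $S_k$ for $k\in\ZZ$, with $S_k$ lying between $X_{k-1}$ and $X_k$. The injectivity of $J_\pm$ shows that $H_1(S_k)$ injects into both $H_1(X_{k-1})$ and $H_1(X_k)$. Since $H_1(D)=0$, the Mayer--Vietoris map
\[
\bigoplus_kH_1(S_k)\longrightarrow\bigoplus_kH_1(X_k)
\]
is onto. By considering the lowest and highest layers of a non-zero element, we see that its image has non-zero components in at least two layers. Hence $H_1(X_0)=0$.

Each component of $X_0$ has the free fundamental group $\pi\cap D$, up to conjugation, so $\pi\cap D$ is trivial. Thus $D$ acts freely on $T$ and is free. As $H_1(D)=0$, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that a crossing change of order $n$ along $c$ yields a knot isotopic to $K$, and let $R$ be given by Theorem \ref{general}. In case (1), choose a prime $\ell$ not dividing $\det V$. Then $R\subset\bigcap_j\gamma_j$, so $R$ is free by Lemma \ref{lem:nonsingular}. Since $R=R^n$, it is trivial. In case (2), $R$ is trivial by Lemma \ref{lem:singular}. So $c$ is null-homotopic, and the change is nugatory by Lemma \ref{lem:nugatory}.
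\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
The relation is reflexive and transitive. Let $G$ be the group of a knot in the given set. The subgroup $R_n(G)$ lies in $G^{(1)}$ and has no non-trivial finite $p$-group quotient. So it lies in the free group of Lemma \ref{lem:nonsingular}, with $\ell=p$, and hence is trivial.

Now suppose that $K$ and $K'$ belong to the set and that $K\leq_nK'\leq_nK$. By Corollary \ref{cor:cycle}, their groups are isomorphic by an isomorphism preserving the meridian and the longitude. By Waldhausen's theorem \cite{waldhausen}, they are isotopic as oriented knots. Finally, a fiber surface is free and has $\det V=\pm1$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we list families to which Theorem \ref{free} applies, and we show that the hypotheses of Theorem \ref{order} are needed.

\subsection{Nonsingular Seifert matrices}
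For a surface of genus $g$, we have $\det V\neq0$ exactly when $\Delta_K$ has span $2g$. This proves Corollary \ref{diagram}. By \cite{cromwell} the corollary applies to all homogeneous knots.

If the exterior of a minimal genus Seifert surface is not a handlebody, then it contains a closed surface that is essential in $M_K$. So Theorem \ref{free} also applies to every knot with no closed essential surface in its exterior, provided $\Delta_K$ has span $2g(K)$.

\subsection{Double twist knots}
Let $T(a,b)$ be the boundary of the plumbing of two unknotted annuli with $a$ and $b$ right-handed full twists. This surface is free and has $\det V=ab$. The knot is trivial when $ab=0$. Twisting the two bands in turn gives
\[
T(0,-n)\ \leq_n\ T(n,-n)\ \leq_n\ T(n,0).
\]
The outer knots are trivial and the middle one is not. Thus the condition on $\det V$ in Theorem \ref{order} cannot be weakened to $\det V\neq0$. For $n=1$ the middle knot is the figure-eight knot, so $\leq_1$ is not a partial order on fibered knots.

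\subsection{Pretzel knots}
Let $K=P(2k_1+1,\dots,2k_r+1)$ with $r\geq3$ odd. The standard Seifert surface $S$ consists of two discs joined by $r$ twisted bands, and it is free. The group $\pi$ is generated by loops $x_i$ around the bands, subject to $x_1\cdots x_r=1$. With suitable orientation conventions and with indices taken modulo $r$, the loop through the bands $i$ and $i+1$ has positive push-off
\[
w_i=x_i^{k_i+1}x_{i+1}^{-k_{i+1}},
\]
and its negative push-off is homologous to $k_ix_i-(k_{i+1}+1)x_{i+1}$.

The product $w_1\cdots w_r$ is a conjugate of the relator. Hence $\tau(S)$ equals, up to a unit, the determinant of the cyclic $r\times r$ matrix $(\partial w_i/\partial x_j)$. Writing $[k]_x=(x^k-1)/(x-1)$, we obtain
\begin{equation}\label{eq:pretzel}
\tau(S)\doteq\prod_i[k_i+1]_{x_i}-\prod_i[k_i]_{x_i}.
\end{equation}

\begin{corollary}\label{pretzels}
Suppose that $k_1\leq-2$, that $k_i\geq1$ for $i\geq2$, and that $\Delta_K$ has a root $z\notin\QQ$. Then $K$ admits no cosmetic crossing change of order at least two.
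\end{corollary}

\begin{proof}
There is a non-zero homomorphism $\cA\to\mathbb{C}$ under which $t$ acts as $z^{\pm1}$. After replacing $z$ by $z^{-1}$ if necessary, the images $\xi_i$ of the $x_i$ satisfy
\[
(k_i+1-k_iz)\,\xi_i=(k_{i+1}-(k_{i+1}+1)z)\,\xi_{i+1}.
\]
The coefficients are non-zero and the $x_i$ generate $\cA$ as a module, so every $\xi_i$ is non-zero. The ratio $\xi_3/\xi_2$ is rational only if $k_2+k_3+1=0$, which is not the case. Thus $x_2$ and $x_3$ are linearly independent in $\cA\otimes\QQ$.

Consequently some homomorphism $\cA\to\mathbb{R}$ vanishes on $x_1$ but not on both $x_2$ and $x_3$. Perturbing it, we find $u\colon\cA\to\mathbb{R}$ with $u(x_i)\neq0$ for all $i$ and
\[
|u(x_1)|<\sum_{i\geq2}|u(x_i)|.
\]
With respect to $u$, both products in \eqref{eq:pretzel} have extreme coefficients $\pm1$. Their spans differ by $\sum_{i\geq2}|u(x_i)|-|u(x_1)|>0$. So $\tau(S)$ is non-zero modulo every prime, and Theorem \ref{free}(2) applies.
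\end{proof}

For example, let $K=P(-3,9,11,13,15)$, which has genus two \cite{gabai2}. Here $\prod(k_i+1)=\prod k_i=-1680$, so the Seifert matrix is singular and $\Delta_K$ has span at most two. The determinant of $K$ is $711$, and hence
\[
\Delta_K\doteq178t^2-355t+178 .
\]
This polynomial has no real roots. Thus $K$ admits no cosmetic crossing change of order at least two, although its Alexander polynomial does not detect its genus.

\end{document}
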